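\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{assum}{Assumption (B)}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hD}{(-\Delta)^{1/2}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[A Short Proof of Uniqueness]{A Short Proof of Uniqueness for the \\ Nonlocal Liouville Equation in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ahrend and Lenzmann that a solution of
$$
\hD w = K e^w \quad \mbox{in $\R$}
$$
with finite total $Q$-curvature is determined by its value at the origin. The function $K$ is only required to be positive, symmetric-decreasing and integrable. We also reprove the accompanying results on regularity, symmetry and existence.

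The proof tests the equation for the difference $\psi$ of two solutions against $\psi'/x$, which makes the nonlocal term vanish. It involves neither linearization nor continuation along branches of solutions.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note is concerned with the nonlocal Liouville equation
\begin{equation} \label{eq:L}
\hD w = K e^w \quad \mbox{in $\R$}
\end{equation}
under the condition
\begin{equation} \label{eq:Lambda}
\Lambda := \int_\R K e^w \, dx < +\infty .
\end{equation}
In geometric terms, the metric $e^{2w}|dx|^2$ has $Q$-curvature $K$ and total $Q$-curvature $\Lambda$; see \cite{DMR}. For $K(x)=e^{-x^2}$, the equation also describes ground state solitons of the Calogero--Moser derivative NLS in a harmonic potential; see \cite{Ah,AL}.

Ahrend and Lenzmann \cite{AL} discovered that, for a class of symmetric-decreasing $K$, the solutions are parametrized by the single number $w(0)$. Lanz and Lenzmann \cite{LL} extended their method to $(-\Delta)^s$ with $\frac12<s<1$. Non-uniqueness results for functions $K$ that change monotonicity were obtained in \cite{BCFP}. The uniqueness proofs in \cite{AL,LL} rest on a global continuation argument, and we are not aware of an earlier proof that avoids it. Our purpose is to give a direct one.

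We write $\jb{x}=\sqrt{1+x^2}$ and $L_{1/2}(\R)=L^1(\R;\jb{x}^{-2}dx)$. By a \emph{solution} we always mean a real-valued $w \in L_{1/2}(\R)$ that satisfies \eqref{eq:Lambda} and
$$
\int_\R w \, \hD \varphi \, dx = \int_\R K e^w \varphi \, dx \quad \mbox{for all $\varphi \in C_c^\infty(\R)$}.
$$
Schwartz functions $\varphi$ are then admissible too, because $\sup_x \jb{x}^2|\hD\varphi(x)|$ is a continuous seminorm on the Schwartz space. The following hypothesis is in force throughout.

\begin{assum}
The function $K:\R \to (0,\infty)$ is even, non-increasing on $[0,\infty)$, and integrable.
\end{assum}

Our first theorem collects the basic properties of solutions.

\begin{thm} \label{thm:1}
Under Assumption {\em \textbf{(B)}}, the following statements hold.
\begin{enumerate}
\item[(i)] \textbf{Regularity and Bound on $\Lambda$:} Every solution $w$ is continuous, with $w' \in L^2(\R)$ and $0<\Lambda<2\pi$. If $K' \in L^2(\R)$, then $w \in C^{1,1/2}_{\mathrm{loc}}(\R)$.
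\item[(ii)] \textbf{Symmetry:} Every solution is even and non-increasing in $|x|$.
\item[(iii)] \textbf{Existence:} Each $w_0 \in \R$ is the value $w(0)$ of some solution $w$.
\end{enumerate}
\end{thm}

The main result is the following.

\begin{thm}[\textbf{Uniqueness}] \label{thm:2}
Under Assumption {\em \textbf{(B)}}, two solutions $w$ and $\widetilde w$ with $w(0)=\widetilde w(0)$ coincide on $\R$.
\end{thm}

\begin{remarks*}
1) These statements contain Theorems 1 and 2 of \cite{AL}. Assumption (A) of that paper asks that $K$ be positive, symmetric-decreasing and $C^1$, with $\sqrt K+|x\,\partial_x\sqrt K| \leq C\jb{x}^{-1/2-\delta}$ for some $\delta>0$. Then $K+|xK'| \leq C \jb{x}^{-1-2\delta}$, so that \textbf{(B)} holds and $K' \in L^2(\R)$.

2) Assumption \textbf{(B)} does not require $K$ to be continuous. Derivatives are understood in the sense of distributions.
\end{remarks*}

\subsection*{Comments on the Uniqueness Proof}
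Once both solutions are known to be symmetric-decreasing, the proof is a single computation. Put $\psi=\widetilde w-w$ and $\rho=Ke^w$, so that $\hD\psi=\rho\,(e^\psi-1)$. Since $\psi$ is even and $\psi(0)=0$, the skew-symmetry of the Hilbert transform gives the first equality in
\begin{equation} \label{eq:idea}
0=\int_0^\infty \frac{\psi'}{x}\,\hD\psi \, dx
=\int_0^\infty \big(e^\psi-1-\psi\big)\; d\Big(-\frac{\rho}{x}\Big).
\end{equation}
The second is an integration by parts. As $\rho/x$ is strictly decreasing, we get $\psi\equiv 0$.

By comparison, the proof in \cite{AL} passes to a fixed point problem for $\sqrt{Ke^w}$ in a weighted Sobolev space. Its linearization is inverted by Fredholm theory and the strict positivity of the Carleman--Hankel operator. The implicit function theorem and a-priori bounds then produce branches of solutions, which are followed into a regime where the fixed point map is a contraction. Identity \eqref{eq:idea} replaces all of these steps. Subtracting the two solutions removes the continuation argument, and the weight $1/x$ removes the Carleman--Hankel operator.

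The preparatory work is shorter as well. One estimate on the circle gives both continuity and decay, and one weighted $L^1$-inequality handles both the start and the continuation of the moving planes. The complete proof of Theorem \ref{thm:2} consists of Lemmas \ref{lem:rep} and \ref{lem:comm}, Sections \ref{sec:sym} and \ref{sec:uniq}, and the two elementary facts in Appendix \ref{app}.

\subsection*{Relation to Earlier Work}
The principle that a radial solution of a linear fractional equation with monotone potential is trivial if it vanishes at the origin is due to Frank, Lenzmann and Silvestre \cite{FLS}. The closest precursor of \eqref{eq:idea} is the Key Lemma in \cite[Section 5]{AL}, which proves this principle for $\hD$ on $\R$ with the multiplier $\psi'$. The Hilbert transform identity behind \eqref{eq:idea} is known. With the weight $1/x$, it is used for one-dimensional fluid models; see \cite[Lemma B.1]{HQWW} and \cite[Appendix A]{CHH}. A planar analogue of the multiplier appears in \cite[Proposition 2.2]{DWZ}.

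Lemma \ref{lem:rep} is the argument of Brezis and Merle \cite{BM}, carried out after stereographic projection as in \cite{DMR}. Like \cite{AL}, we obtain the bound on $\Lambda$ from a Pohozaev identity, symmetry from moving planes in the integral form of Chen, Li and Ou \cite{CLO}, and existence from a fixed point theorem. No result of these papers is used without proof.

\section{Preliminaries}

We use the following classical facts about the Hilbert transform
$$
\Hil f(x)=\frac1\pi \, PV\!\int_\R \frac{f(y)}{x-y}\,dy ;
$$
see \cite[Chapter V]{Ti}. For $f\in L^p(\R)$ with $1<p<\infty$, the principal value exists almost everywhere, $\|\Hil f\|_{L^p}\leq C_p\|f\|_{L^p}$, and $\int g\,\Hil f=-\int f\,\Hil g$ for all $g \in L^{p'}(\R)$. On $L^2(\R)$, the operator $\Hil$ is the Fourier multiplier $-i\operatorname{sgn}\xi$. Hence it is an isometry of $L^2(\R)$ and of $H^1(\R)$, and $\hD=\partial_x\Hil$. We also recall that $\hD$ annihilates constants and has the fundamental solution $-\frac1\pi\log|x|$.

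Given a solution $w$, we write
$$
\rho=Ke^w \quad \mbox{and} \quad \beta=\Lambda/\pi>0 .
$$
Since $K \leq K(0)$ and $2|x|K(x)\leq\|K\|_{L^1}$, we have $K(x)\leq C\jb{x}^{-1}$.

\subsection{Integral Representation and Decay}

\begin{lem} \label{lem:rep}
Every solution $w$ is continuous (after modification on a null set), and $w+\beta\log\jb{x}$ is bounded. In particular,
\begin{equation} \label{eq:decay}
0<\rho(x)\leq C\jb{x}^{-1-\beta}.
\end{equation}
Moreover, $w'=-\Hil\rho\in L^2(\R)$, and there is a constant $c$ such that
\begin{equation} \label{eq:rep}
w(x)=c-\frac1\pi\int_\R\log|x-y|\,\rho(y)\,dy \quad \mbox{for all $x\in\R$}.
\end{equation}
\end{lem}

\begin{proof}
Write $x=\tan\theta$ and $y=\tan\tau$ with $\theta,\tau\in\T=\R/\pi\mathbb{Z}$. Then $d\theta=\jb{x}^{-2}dx$ and $|x-y|=\jb{x}\jb{y}|\sin(\theta-\tau)|$. The functions
$$
f(\theta)=\jb{x}^2\rho(x), \qquad g(\theta)=-\tfrac1\pi\log|\sin\theta|
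$$
are nonnegative and integrable on $\T$, and
$$
P(x):=\frac1\pi\int_\R\log\frac{\jb{y}}{|x-y|}\,\rho(y)\,dy=(g*f)(\theta)-\beta\log\jb{x}.
$$
The kernel here equals $g(\theta-\tau)-\frac1\pi\log\jb{x}$, which is bounded in $L_{1/2}(\R)$ uniformly in $y$. So Fubini's theorem gives $P\in L_{1/2}(\R)$ and $\hD P=\rho$. By Lemma \ref{lem:liou}, $w-P$ is constant. Together with $K\leq C\jb{x}^{-1}$, this yields
\begin{equation} \label{eq:f}
f\leq C\,|\cos\theta|^{\beta-1}e^{g*f} \quad \mbox{a.e.\ on $\T$}.
\end{equation}

Given $1\leq p<\infty$, split $f=f_1+f_2$ with $f_1$ bounded, $f_2\geq0$ and $0<m:=\|f_2\|_{L^1}<\pi/p$. Then $g*f_1$ is bounded, and by Jensen's inequality
$$
e^{p\,g*f_2}\leq |\sin|^{-pm/\pi}*(f_2/m)\in L^1(\T).
$$
Thus $e^{g*f}\in L^p(\T)$ for all finite $p$. As $\beta>0$, H\"older's inequality and \eqref{eq:f} show that $f\in L^q(\T)$ for some $q>1$. Since $g\in L^{q'}(\T)$, the convolution $g*f$ is continuous on $\T$. This proves the first assertion and \eqref{eq:decay}.

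By \eqref{eq:decay}, the integral $\int\log\jb{y}\,\rho(y)\,dy$ is finite and can be absorbed into the constant, which gives \eqref{eq:rep}. Differentiating \eqref{eq:rep} in the sense of distributions, we find $w'=-\Hil\rho$, where $\rho \in L^2(\R)$.
\end{proof}

\subsection{A Commutator Identity}

\begin{lem} \label{lem:comm}
Let $f\in L^1(\R)\cap L^p(\R)$ and $xf\in L^{p'}(\R)$ for some $1<p<\infty$. Then
$$
\int_\R xf\,\Hil f\,dx=-\int_\R f\,\Hil(xf)\,dx=\frac1{2\pi}\Big(\int_\R f\,dx\Big)^2 .
$$
\end{lem}

\begin{proof}
The first equality is the skew-symmetry of $\Hil$. From $\frac{x}{x-y}-\frac{y}{x-y}=1$ we get $x\,\Hil f-\Hil(xf)=\frac1\pi\int_\R f$ almost everywhere. Multiply by $f$ and integrate.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:1} (i)}
Continuity and $w'\in L^2(\R)$ are part of Lemma \ref{lem:rep}. If $K'\in L^2(\R)$, then $\rho'=K'e^w+\rho w'\in L^2(\R)$, because $e^w$ and $\rho$ are bounded. Hence $w'=-\Hil\rho\in H^1(\R)\subset C^{0,1/2}(\R)$.

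By \eqref{eq:decay}, Lemma \ref{lem:comm} applies to $f=\rho$ with $p'$ large. It gives $\int x\rho w'=-\Lambda^2/(2\pi)$, and the integral converges absolutely. With $E(x)=x(e^{w(x)}+e^{w(-x)})$, Lemma \ref{lem:ibp} now yields
$$
\Lambda-\frac{\Lambda^2}{2\pi}=\int_\R K\,(xe^w)'\,dx=\int_0^\infty KE'\,dx=\int_{(0,\infty)}E\;d(-K)>0 .
$$
Therefore $0<\Lambda<2\pi$. \hfill $\Box$

\section{Even Symmetry} \label{sec:sym}

Let $w$ be a solution. For $\lambda>0$ and $x>0$, put
$$
u_\lambda(x)=w(\lambda+x)-w(\lambda-x), \qquad d_\lambda(x)=\rho(\lambda+x)-\rho(\lambda-x).
$$
Our aim is to show that $u_\lambda\leq0$. Formula \eqref{eq:rep} gives
\begin{equation} \label{eq:G}
u_\lambda(x)=\int_0^\infty G(x,y)\,d_\lambda(y)\,dy, \qquad G(x,y)=\frac1\pi\log\frac{x+y}{|x-y|}>0 .
\end{equation}
From $K(\lambda-x)\geq K(\lambda+x)$ and $1-e^{-t}\leq t$ we obtain
\begin{equation} \label{eq:d}
d_\lambda(x)\leq\rho(\lambda+x)\big(1-e^{-u_\lambda(x)}\big)\leq\rho(\lambda+x)\,u_\lambda(x).
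\end{equation}
The next result shows that any failure of $u_\lambda\leq0$ can be detected in a fixed compact set.

\begin{prop} \label{prop:loc}
There is $R>1$ with the following property. If $u_\lambda$ is positive somewhere, then $\lambda\leq R$ and $u_\lambda$ is positive at some point of $[1/R,R]$.
\end{prop}

\begin{proof}
Substituting $x=ty$ and using the symmetry $t\mapsto1/t$, we compute
$$
\int_0^\infty G(x,y)\,\frac{dx}{x}=\frac2\pi\int_0^1\log\frac{1+t}{1-t}\,\frac{dt}{t}=\frac4\pi\sum_{k\geq0}\frac1{(2k+1)^2}=\frac\pi2 .
$$
Taking positive parts in \eqref{eq:G} and \eqref{eq:d}, we deduce
$$
\int_0^\infty \frac{u_\lambda^+(x)}{x}\,dx\leq\frac\pi2\int_0^\infty d_\lambda^+(x)\,dx\leq\frac\pi2\int_0^\infty\rho(\lambda+x)\,u_\lambda^+(x)\,dx .
$$
The left side is positive by continuity of $u_\lambda$, and it is finite because $d_\lambda$ is integrable. So there is a point $x$ with $u_\lambda(x)>0$ and $x\rho(\lambda+x)\geq2/\pi$. By \eqref{eq:decay}, we have $x\rho(\lambda+x)\leq C\min\{x,(\lambda+x)^{-\beta}\}$. This bounds $x$ from below and $\lambda+x$ from above.
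\end{proof}

\subsection*{Proof of Theorem \ref{thm:1} (ii)}
Suppose that the set of $\lambda>0$ for which $u_\lambda$ is positive somewhere is nonempty, and let $\mu\in(0,R]$ be its supremum. Letting $\lambda\searrow\mu$ shows that $u_\mu\leq0$, whence $d_\mu\leq0$ by \eqref{eq:d}. On the other hand, Proposition \ref{prop:loc} and compactness provide a point $x_*\in[1/R,R]$ with $u_\mu(x_*)\geq0$. Since $G>0$, formula \eqref{eq:G} forces first $d_\mu=0$ a.e.\ and then $u_\mu\equiv0$. As $K=\rho e^{-w}$, it follows that
$$
K(\mu+x)=K(\mu-x)=K(x-\mu) \quad \mbox{for a.e.\ $x>0$}.
$$
Integration over $x>0$ gives $\int_{-\mu}^\mu K=0$, a contradiction.

Hence $u_\lambda\leq0$ for all $\lambda>0$. This means that $w(b)\leq w(a)$ whenever $|a|<b$, and by continuity whenever $|a|\leq b$. The same holds for the solution $w(-\,\cdot)$. Thus $w(b)\leq w(a)$ whenever $|a|\leq|b|$, which is the claim. \hfill $\Box$

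\section{Compactness and Existence}

This section is not needed for Theorem \ref{thm:2}. We use the fixed point map of \cite{AL}, written in terms of $w$, together with the sign property of $\Hil$ observed there. In the topology of locally uniform convergence, this map has an explicit invariant compact set.

\subsection*{Proof of Theorem \ref{thm:1} (iii)}
Put $M=e^{w_0}\|K\|_{L^2}$. Let $S$ be the set of even functions $w$ on $\R$ that are non-increasing in $|x|$ and satisfy
$$
w(0)=w_0, \qquad |w(x)-w(y)|\leq M|x-y|^{1/2} \quad \mbox{for all $x,y\in\R$}.
$$
This set is nonempty and convex. By the Arzel\`a--Ascoli theorem, it is compact in the Fr\'echet space $C(\R)$. For $w\in S$, the function $\rho=Ke^w$ is symmetric-decreasing and $\rho\leq e^{w_0}K$. We define
$$
Tw(x)=w_0-\int_0^x\Hil\rho(y)\,dy .
$$
The function $\Hil\rho$ is odd, it satisfies $\|\Hil\rho\|_{L^2}\leq M$, and
$$
\Hil\rho(x)=\frac1\pi\int_0^\infty\frac{\rho(x-y)-\rho(x+y)}{y}\,dy\geq0 \quad \mbox{for a.e.\ $x>0$}.
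$$
With the Cauchy--Schwarz inequality, this shows that $T(S)\subset S$. If $w_n\to w$ in $S$, then $Ke^{w_n}\to Ke^w$ in $L^2(\R)$ by dominated convergence, so $Tw_n\to Tw$ locally uniformly.

By the Schauder--Tychonoff theorem \cite[Theorem 5.28]{Ru}, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Let $w=Tw \in S$ be one. Then $w\in L_{1/2}(\R)$, $\rho\in L^1(\R)$ and $w'=-\Hil\rho$. For $\varphi\in C_c^\infty(\R)$, we have $w\,\Hil\varphi=O(|x|^{-1/2})$ at infinity, and hence
$$
\int_\R w\,\hD\varphi\,dx=-\int_\R w'\,\Hil\varphi\,dx=\int_\R\Hil\rho\,\Hil\varphi\,dx=\int_\R\rho\varphi\,dx .
$$
So $w$ is a solution with $w(0)=w_0$. \hfill $\Box$

\section{Uniqueness} \label{sec:uniq}

It remains to justify the computation \eqref{eq:idea}.

\subsection*{Proof of Theorem \ref{thm:2}}
Let $w$ and $\widetilde w$ be solutions with $w(0)=\widetilde w(0)$. We set $\rho=Ke^w$, $\widetilde\rho=Ke^{\widetilde w}$ and
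$$
\psi=\widetilde w-w, \qquad f=\frac{\widetilde\rho-\rho}{x}=\frac{\rho}{x}\,(e^\psi-1).
$$
By Lemma \ref{lem:rep}, we have $xf\in L^2(\R)$ and $\psi'=-\Hil(xf)\in L^2(\R)$. Since $\psi(0)=0$, Hardy's inequality gives $\|\psi/x\|_{L^2}\leq2\|\psi'\|_{L^2}$. The mean value theorem yields $|f|\leq(\rho+\widetilde\rho)\,|\psi/x|$, so $f\in L^1(\R)\cap L^2(\R)$ by \eqref{eq:decay}. Moreover, $f$ and $\psi'$ are odd by Theorem \ref{thm:1} (ii). Lemma \ref{lem:comm} with $p=2$ therefore shows that
\begin{equation} \label{eq:zero}
2\int_0^\infty f\psi'\,dx=-\int_\R f\,\Hil(xf)\,dx=\frac1{2\pi}\Big(\int_\R f\,dx\Big)^2=0 .
\end{equation}

On $(0,\infty)$, the integrable function $f\psi'$ equals $qE'$, where
$$
q(x)=\frac{\rho(x)}{x}, \qquad E=e^\psi-1-\psi\geq0, \qquad E(0)=0 .
$$
By Theorem \ref{thm:1} (ii), the positive function $\rho$ is non-increasing on $(0,\infty)$. Hence $q$ decreases strictly to zero, and the measure $d(-q)$ gives positive mass to every open subinterval of $(0,\infty)$. Lemma \ref{lem:ibp} turns \eqref{eq:zero} into
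$$
\int_{(0,\infty)}E\;d(-q)=0 .
$$
As $E$ is continuous and nonnegative, it vanishes on $(0,\infty)$. Since $e^t-1-t>0$ for $t\neq0$ and $\psi$ is even, we conclude that $\psi\equiv0$. \hfill $\Box$

\appendix

\section{Two Technical Facts} \label{app}

Both facts are standard; for a more general form of the first, see \cite{Fa}.

\begin{lem} \label{lem:liou}
If $h\in L_{1/2}(\R)$ and $\hD h=0$, then $h$ is constant.
\end{lem}

\begin{proof}
Every $\phi$ with $\widehat\phi\in C_c^\infty(\R\setminus\{0\})$ has the form $\hD\varphi$ with a Schwartz function $\varphi$, so that $\int h\phi=0$. Thus the tempered distribution $\widehat h$ is supported at the origin, and $h$ is a polynomial. The only polynomials in $L_{1/2}(\R)$ are the constants.
\end{proof}

\begin{lem} \label{lem:ibp}
Let $q:(0,\infty)\to(0,\infty)$ be non-increasing with $q(x)\to0$ as $x\to\infty$, and let $\nu=d(-q)$ be the associated Stieltjes measure, which is positive and nonzero. Suppose that $E$ is locally absolutely continuous on $[0,\infty)$, with $E(0)=0$ and $qE'\in L^1(0,\infty)$. Then
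$$
\int_0^\infty qE'\,dx=\int_{(0,\infty)}E\,d\nu .
$$
\end{lem}

\begin{proof}
We have $q(x)=\nu((x,\infty))$ for all but countably many $x>0$. By Fubini's theorem, which applies because $\int q|E'|<\infty$, the left side equals $\int_{(0,\infty)}\int_0^rE'(x)\,dx\,d\nu(r)$.
\end{proof}

\end{document}
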